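\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Af}{\mathcal{A}_1}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Relative error of the Airy$_1$ approximation for the discrete TASEP with flat initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We study the discrete-time TASEP with sequential update, started from a flat configuration of arbitrary density, rational or not. The rescaled particle positions are known to converge to the Airy$_1$ process. We determine how far into the lower tail this approximation holds. For one particle, the ratio of the distribution functions tends to one uniformly down to the level $-a_t$ if and only if $a_t=o(t^{1/6})$. The same is true for joint distributions when the lowest level is separated from the others. The logarithms of all joint distribution functions agree if and only if $a_t=o(t^{2/3})$. Beyond that range the tail is given by an elementary rate function.
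\end{abstract}

\section{Introduction}
In the discrete-time totally asymmetric simple exclusion process (TASEP) with sequential update, particles occupy distinct sites of $\Z$. In each time step they are visited from right to left, and each one advances by one site with probability $p$ if that site is free when its turn comes. We consider flat initial configurations, in which particle $k$ starts within bounded distance of $-dk$ for some real $d>1$.

For particles starting on $d\Z$, with $d\geq2$ an integer, Borodin, Ferrari and Pr\"ahofer~\cite{BFP07} proved that the rescaled positions $X_t(u)$ converge in finite-dimensional distributions to the Airy$_1$ process $\Af$ of~\cite{Sas05,BFPS07}. Its marginal is $F_1(2s)$, where $F_1$ is the GOE Tracy-Widom distribution. The restriction on the initial configuration has since been removed. In continuous time, Ferrari and Occelli~\cite{FO18} obtained the one-point limit for every density. General initial data lead to the KPZ fixed point~\cite{MQR21}; see~\cite{Ara20,MR23,DV21,ACH24} for discrete-time models and arbitrary slopes. Finite-time corrections at bounded $s$ were studied in~\cite{FF11}.

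These results control the difference of two probabilities. Since $F_1(2s)$ decays like $e^{-|s|^3/3}$, even an error of order $t^{-1/3}$ exceeds the limit once $-s$ is a large multiple of $(\ln t)^{1/3}$. Sharp lower tail estimates are available in two geometries. For step initial data, the large deviations were found in~\cite{Joh00} and the moderate deviations, with an error $\Or(\ln|s|+s^4t^{-2/3})$ in the exponent, in~\cite{BDMMZ01}. For the continuous-time flat model at density $1/2$, a connection with the Laguerre orthogonal ensemble gives the leading term of the exponent~\cite{BBBK24}, \cite[Appendix C]{MN26}. For general profiles, Olla and Tsai~\cite{OT19} gave upper and lower large deviation bounds at speed $t^2$, with different rate functions. At the other densities we know of no published result that identifies even the constant $1/3$ throughout the moderate deviation range.

Here we prove, for every real $d>1$, that
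\begin{equation}\label{eqIntro}
\frac{\Pb(X_t(u)\leq s)}{\Pb(\Af(u)\leq s)}=1+\Or\Big(\frac{1+s_-^2}{t^{1/3}}\Big),\qquad s\geq-ct^{1/6},
\end{equation}
where $s_\pm=\max(\pm s,0)$. The ratio therefore tends to one for probabilities as small as $e^{-o(\sqrt t)}$, and this range cannot be enlarged. Theorem~\ref{ThmRatio} extends the statement to joint distributions. Theorem~\ref{ThmLog} gives the optimal range for logarithmic accuracy, and Theorem~\ref{ThmRate} describes the rest of the tail. Each of the first two theorems contains the limit theorem of~\cite{BFP07}.

\vspace{1em}\emph{Reformulation of the result}. In the associated growth model the substrate is a line of arbitrary slope, and we estimate the probability that the interface is unusually high. In directed percolation, we estimate the probability that the passage time from a point to a tilted line is unusually small.

\vspace{1em}\emph{New features}. We use Fredholm determinants only for $s\geq-c(\ln t)^{2/3}$. Deeper in the tail we use the Hirota bilinear equation, which Rodriguez~\cite{Rod25} established for one-point distributions of the TASEP. For flat data it is a discrete Korteweg-de Vries (KdV) equation, and the lower tail is its rarefaction wave. We find an exact conservation law with nonnegative density, which controls the whole tail. A localized version of it carries the error bound $t^{-1/3}$ from bounded $s$ out to $s=-ct^{1/6}$. The argument combines the relative entropy method of Dafermos and DiPerna~\cite{Daf79,DiP79} with Kato's local smoothing~\cite{Kat83}. The closest use of such ideas is by Quastel and Rodriguez~\cite[Section 7.3]{QR26}. They obtain the leading lower tail of the KPZ fixed point itself, for parabolic data, from a weighted stability estimate for the KP equation.

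\vspace{1em}\emph{Outline}. Section~\ref{SectModel} states the results. Section~\ref{SectBilinear} derives the bilinear equation and a monotonicity property. Section~\ref{SectEntropy} contains the conservation law and the proof of Theorem~\ref{ThmRate}. Theorems~\ref{ThmRatio} and~\ref{ThmLog} are proved in Section~\ref{SectAsympt}. The kernel estimates are in Appendix~\ref{AppKernel}.

\section{Model and results}\label{SectModel}
Fix $p\in(0,1)$ and set $q=1-p$. Let $\omega_{k,t}$, $k\in\Z$, $t\geq0$, be independent Bernoulli variables with mean $p$. Particles are labelled from right to left and move according to
\begin{equation}\label{eqDyn}
x_k(t+1)=\min\{x_k(t)+\omega_{k,t},\ x_{k-1}(t+1)-1\}.
\end{equation}

\begin{defin}
An initial configuration is \emph{flat} with spacing $d\in(1,\infty)$ if $C_0=\sup_{k\in\Z}|x_k(0)+dk|$ is finite.
\end{defin}
Every periodic configuration containing both particles and holes is flat. So is $x_k(0)=\lfloor-dk\rfloor$ for irrational $d$.

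The Airy$_1$ process is defined as follows~\cite{BFPS07}. For $u_1<\dots<u_m$, the probability of $\bigcap_k\{\Af(u_k)\leq s_k\}$ is the Fredholm determinant, on $\bigcup_k\{u_k\}\times(s_k,\infty)$, of the kernel $-e^{(u_2-u_1)\Delta}(s_1,s_2)\Id(u_2>u_1)+\mathsf K_1(u_2-u_1,s_1+s_2)$, where
\begin{equation}\label{eqK1}
\mathsf K_1(u,s)=\Ai(s+u^2)e^{us+2u^3/3}=\frac1{2\pi\I}\int_{e^{-\I\pi/4}\infty}^{e^{\I\pi/4}\infty}e^{\zeta^3/3+u\zeta^2-s\zeta}\dx\zeta .
\end{equation}
By~\cite{FS05}, $\Pb(\Af(u)\leq s)=F_1(2s)$.

\medskip\noindent\textbf{Scaling limit}. Throughout the paper,
\begin{equation}
g=d-1,\qquad v=\frac{pg}{d-p},\qquad\kappa=\frac{(2pq)^{1/3}(dg)^{2/3}}{d-p},\qquad\mu=-\frac{2\kappa^2}{g}.
\end{equation}
The scaling is that of~\cite{BFP07}:
\begin{equation}
X_t(u)=\frac{x_{n(u,t)}(t)-\mu ut^{2/3}}{-\kappa t^{1/3}},\qquad n(u,t)=\Big\lfloor\frac{vt-\mu ut^{2/3}}d\Big\rfloor .
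\end{equation}
Fix a flat initial configuration and points $u_1<\dots<u_m$. For $s\in\R^m$ put $s_*=\min_ks_k$ and
\[
P_t(s)=\Pb\Big(\bigcap_{k=1}^m\{X_t(u_k)\leq s_k\}\Big),\qquad P_\infty(s)=\Pb\Big(\bigcap_{k=1}^m\{\Af(u_k)\leq s_k\}\Big).
\]
For $\e\in(0,1)$, call $s$ \emph{$\e$-separated} if $s_*\geq-1/\e$, or if all its coordinates but one are at least $(1-\e)s_*$. For $m=1$ every $s$ is $\e$-separated. Below, $(a_t)$ is any positive sequence.

\begin{thm}\label{ThmRatio}
(a) There are $c,C>0$ such that, for $t$ large enough, all $u\in\R$ and all real $s\geq-ct^{1/6}$,
\begin{equation}
\Big|\ln\frac{\Pb(X_t(u)\leq s)}{F_1(2s)}\Big|\leq C\,\frac{1+s_-^2}{t^{1/3}} .
\end{equation}
(b) Fix $\e\in(0,1)$. Then $P_t(s)/P_\infty(s)\to1$, uniformly over the $\e$-separated $s\in\R^m$ with $s_*\geq-a_t$, if and only if $a_t=o(t^{1/6})$.
\end{thm}

\begin{thm}\label{ThmLog}
We have
\begin{equation}
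\lim_{t\to\infty}\ \sup_{s\in\R^m:\ s_*\geq-a_t}\frac{|\ln P_t(s)-\ln P_\infty(s)|}{1+|\ln P_\infty(s)|}=0
\end{equation}
if and only if $a_t=o(t^{2/3})$.
\end{thm}

A particle typically makes $vt$ jumps up to time $t$, and it can make at most $t$. The last result covers everything in between. For $\xi\in[v,1]$ let
\begin{equation}\label{eqPhi}
\Phi(\xi)=\frac{\xi^2}{2g}\ln\frac\xi v-\frac{(1-\xi)^2}{2d}\ln\frac{1-\xi}{1-v}-\frac{(\xi+g)^2}{2dg}\ln\frac{\xi+g}{v+g}.
\end{equation}

\begin{thm}\label{ThmRate}
There is a $C$ such that, for $t\geq2$, $n\in\Z$ and $y=vt+\kappa\sigma t^{1/3}\in[vt,t]$,
\begin{equation}
\big|\ln\Pb\big(x_n(t)-x_n(0)\geq y\big)+t^2\Phi(y/t)\big|\leq C(1+\sigma)^{3/2}\sqrt{\ln t}.
\end{equation}
\end{thm}

\begin{rem}{\rm
If two of the $s_k$ tend to $-\infty$ and both are $(1+o(1))s_*$, we prove only the logarithmic statement of Theorem~\ref{ThmLog}. We do not determine the range in which the ratio tends to one in that case. Relative errors for $1-P_t(s)$ as $s_*\to+\infty$ are not considered here.}
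\end{rem}

Constants $c,C>0$ may change from line to line. They depend only on $p$, $d$, and on $C_0$ and the $u_k$ where these occur.

\section{Bilinear equation}\label{SectBilinear}
For $k\leq n$ let $\Pi_t(k,n)$ be the minimum of $\sum_{j=0}^{t-1}\omega_{k_j,j}$ over $k\leq k_0\leq\dots\leq k_{t-1}\leq n$. Iterating (\ref{eqDyn}) gives $x_n(t)=\min_{k\leq n}\{x_k(0)-(n-k)+\Pi_t(k,n)\}$. Define
\begin{equation}\label{eqD}
D_n(t)=\min_{k\leq n}\{g(n-k)+\Pi_t(k,n)\},\qquad\tau_t(y)=\Pb(D_n(t)\geq y),\quad y\in\R .
\end{equation}
The function $\tau_t$ does not depend on $n$. For every flat configuration,
\begin{equation}\label{eqCompare}
|x_n(t)+dn-D_n(t)|\leq C_0 .
\end{equation}
If $x_k(0)=\lfloor a-dk\rfloor$, then $x_n(t)=\lfloor a-dn+D_n(t)\rfloor$ exactly. The function $\tau_t$ is nonincreasing, takes finitely many values, equals $1$ for $y\leq0$, and is positive exactly for $y\leq t$. Moreover,
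\begin{equation}\label{eqMono}
\tau_t(y+1)\leq\tau_{t-1}(y)\leq\tau_t(y).
\end{equation}

The next identity is a reduction of the bilinear equation of~\cite{Rod25}. We include a short derivation.

\begin{lem}\label{LemHirota}
For $t\geq1$ and $y\in\R$,
\begin{equation}\label{eqHirota}
\tau_t(y)\tau_{t-1}(y-d)=p\,\tau_{t-1}(y-1)\tau_t(y-g)+q\,\tau_{t-1}(y)\tau_t(y-d).
\end{equation}
\end{lem}
\begin{proof}
Take $N$ with $g(N-1)\geq t$ and start particles $j=1,\dots,N$ at $z_j=\lfloor d(N-j)-y\rfloor$. Put $\varphi(w)=q+pw$. By~\cite{RS05}, \cite[Lemma 3.1]{BFP07}, the first $n$ particles are at $x_1>\dots>x_n$ at time $s$ with probability $\det[F_{j-i}(x_i-z_j)]_{i,j\leq n}$, where
\[
F_l(x)=\frac1{2\pi\I}\oint_{|w|=2}\varphi(w)^s(w-1)^{-l}w^{l-x-1}\dx w,\qquad\sum_{x'\geq x}F_l(x')=F_{l+1}(x).
\]
Sum over $a+n-i\leq x_i<x_{i-1}$, successively for $i=n,\dots,1$, with $x_0=\infty$. Each finite upper limit reproduces the preceding row and drops out. Hence $\Pb(x_n(s)\geq a)=\det[F_{j-i+1}(a+n-i-z_j)]$. For a polynomial $P$ set
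\[
\mathcal L_j(P)=\frac1{2\pi\I}\oint_{|w|=2}\frac{P(w)\varphi(w)^{t-1}w^{z_j+j-N}}{(w-1)^j}\dx w,\qquad\langle P\rangle_n=\det[\mathcal L_j(w^{i-1}P)]_{i,j\leq n}.
\]
Row operations give $\langle w^i\varphi^l\rangle_n=\tau_{t-1+l}(y-i-g(N-n))$ for $i,l\in\{0,1\}$ and $n\in\{N-1,N\}$.

For linear functionals $\ell,\ell'$, let $[\ell,\ell']$ be the determinant of $\mathcal L_1,\dots,\mathcal L_{N-1},\ell,\ell'$ applied to $1,w,\dots,w^N$. Write $0$ and $\beta$ for evaluation at $0$ and at $\beta=-q/p$, and $\infty$ for the coefficient of $w^N$. The Pl\"ucker relation is
\[
[\mathcal L_N,\beta][0,\infty]-[\mathcal L_N,0][\beta,\infty]+[\mathcal L_N,\infty][\beta,0]=0 .
\]
Triangular changes of basis give $[\mathcal L_N,\infty]=\langle1\rangle_N$ and $[\beta,0]=-\beta\langle w(w-\beta)\rangle_{N-1}$. For $b\in\{0,\beta\}$ they give $[\mathcal L_N,b]=(-1)^N\langle w-b\rangle_N$ and $[b,\infty]=(-1)^{N-1}\langle w-b\rangle_{N-1}$. Multiplying by $p^N$, we obtain
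$\langle\varphi\rangle_N\langle w\rangle_{N-1}=p\langle w\rangle_N\langle\varphi\rangle_{N-1}+q\langle1\rangle_N\langle w\varphi\rangle_{N-1}$, which is (\ref{eqHirota}).
\end{proof}

For $y\leq t$ we may therefore define $r=r_t(y)\in(0,1]$ by
\begin{equation}\label{eqr}
r=p\,\frac{\tau_{t-1}(y-1)\tau_t(y-g)}{\tau_t(y)\tau_{t-1}(y-d)},\qquad1-r=q\,\frac{\tau_{t-1}(y)\tau_t(y-d)}{\tau_t(y)\tau_{t-1}(y-d)}.
\end{equation}

\begin{lem}\label{LemPos}
$r_t(y)\geq p$ for all $y\leq t$.
\end{lem}
\begin{proof}
We use a cell transfer argument in the spirit of~\cite{LP07}. In the system above, $\tau_t(y)$ is the probability that, for every $j\geq1$, particle $N+1-j$ has made at least $\lambda_j=\lceil y-g(j-1)\rceil_+$ jumps by time $t$. Attach to the cell $(i,j)$ of the Young diagram $\lambda=\{1\leq i\leq\lambda_j\}$ the $i$th of these jumps, counted from the last one. The jump times satisfy
\[
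T(i,j)=\max\{T(i+1,j)+1,\,T(i,j+1)\}+w_{ij},
\]
with $T=0$ outside $\lambda$ and independent $w_{ij}$ of law $\Pb(w_{ij}=k)=pq^k$, $k\geq0$. Let $\mathcal G(i,j)$ be the last passage time from $(1,1)$ to $(i,j)$ for these weights. Then $\tau_t(y)$ is the probability that $\mathcal G(i,j)\leq t-i$ at all outer corners of $\lambda$.

The RSK correspondence on the shape $\lambda$, see~\cite{Kra06}, is a bijection from the arrays $w$ to the reverse plane partitions $\pi$, that is, the nonnegative integer arrays which are nondecreasing in $i$ and $j$. If $(i,j)$ is the last cell of a diagonal, then $\pi_{ij}=\mathcal G(i,j)$, and the sum of $\pi$ on that diagonal is the sum of $w$ on $[1,i]\times[1,j]$. Thus $\sum w_{ij}=\sum\epsilon_{i-j}\pi_{ij}$, where $\epsilon$ is $1$ on the diagonals of outer corners, $-1$ on those of inner corners, and $0$ otherwise. Give the array $\pi$ the mass $\mathfrak m(\pi)=q^{\sum\epsilon_{i-j}\pi_{ij}}$, and let $\mathcal P_t$ be the set of reverse plane partitions with $\pi_{ij}\leq t-i$. Then $\tau_t(y)=p^{|\lambda|}\mathfrak m(\mathcal P_t)$.

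The diagram for $y-d$ is a translate of $\lambda^-=\{(i,j)\in\lambda:i,j\geq2\}$, which has the same coefficients $\epsilon$. So $\tau_t(y-d)=p^{|\lambda^-|}\mathfrak m(\mathcal P^-_{t+1})$, where $\mathcal P_t^-$ is defined like $\mathcal P_t$ on $\lambda^-$ and its elements are extended by $0$ to $\lambda$. For the entrywise maximum and minimum,
\[
\mathcal P_{t-1}\vee(\mathcal P^-_{t+1}-1)\subset\mathcal P_t,\qquad\mathcal P_{t-1}\wedge(\mathcal P^-_{t+1}-1)\subset\mathcal P_t^--1 .
\]
Since $\ln\mathfrak m$ is linear, the four functions theorem~\cite{AD78} gives $\mathfrak m(\mathcal P_{t-1})\mathfrak m(\mathcal P^-_{t+1})\leq\mathfrak m(\mathcal P_t)\mathfrak m(\mathcal P_t^-)$. This is $1-r\leq q$.
\end{proof}

To write (\ref{eqHirota}) as a conservation law, put
\begin{equation}\label{eqABZ}
\begin{gathered}
A_t(y)=p\,\frac{\tau_{t+1}(y-g)\tau_{t-1}(y-1)}{\tau_t(y)\tau_t(y-d)},\qquad B_t(y)=q\,\frac{\tau_{t+1}(y-g)\tau_{t-1}(y)}{\tau_t(y)\tau_t(y-g)},\\
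Z_t(y)=\frac{\tau_{t+1}(y)\tau_{t-1}(y-1)}{\tau_t(y)\tau_t(y-1)} .
\end{gathered}
\end{equation}
To the point $(t,y)$ we attach two triples,
\begin{equation}\label{eqTriples}
\begin{aligned}
(A^+,B^+,Z^+)&=\big(A_t(y),\,B_t(y),\,Z_t(y-g)\big),\\
(A^-,B^-,Z^-)&=\big(A_{t-1}(y),\,B_{t-1}(y-1),\,Z_{t-1}(y)\big).
\end{aligned}
\end{equation}
For either sign, $A^\pm/Z^\pm$ and $B^\pm/Z^\pm$ are the two right-hand sides in (\ref{eqr}). In particular $A^\pm+B^\pm=Z^\pm$. Let
\[
h(x)=e^x-1-x,\qquad H(\hat A,A)=\hat A\,h(\ln(A/\hat A))\geq0 .
\]
If $(A,B)=Z(r,1-r)$ and $(\hat A,\hat B)=\hat Z(\hat p,\hat q)$, direct substitution gives
\begin{equation}\label{eqChain}
H(\hat A,A)+H(\hat B,B)-H(\hat Z,Z)=\hat Z\Big[H(\hat p,r)+H(\hat q,1-r)-(\hat p+\hat q-1)\ln\frac Z{\hat Z}\Big].
\end{equation}

\section{Entropy bound}\label{SectEntropy}
From now on,
\begin{equation}
\sigma=\frac{y-vt}{\kappa t^{1/3}},\quad f(\sigma)=\ln F_1(-2\sigma),\quad L_t(y)=\ln\tau_t(y),\quad\hat L_t(y)=f(\sigma),\quad W=L-\hat L .
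\end{equation}
The lower tail corresponds to $\sigma\to+\infty$. The following proposition, proved in Appendix~\ref{AppKernel}, is all that we need from Fredholm determinants.

\begin{prop}[Central region]\label{PropCentral}
For $t$ large enough, and locally uniformly in $d$,
\begin{equation}
|W_t(y)|\leq Ct^{-1/3}\begin{cases}e^{2\sigma},&\sigma\leq0,\\ e^{C\sigma^{3/2}},&0\leq\sigma\leq c(\ln t)^{2/3},\end{cases}
\end{equation}
with $c$ so small that the right-hand side is at most $t^{-1/4}$. Moreover, $P_t\to P_\infty$ uniformly on $\R^m$ for every flat configuration.
\end{prop}

We compare $r_t(y)$ with $r^*=dy/(y+gt)$, the jump probability for which the typical speed would be $y/t$. For $0<y\leq t-1$ let
\begin{equation}\label{eqJ}
J_t(y)=\frac yg\,h\Big(\ln\frac{r_t(y)}{r^*}\Big)+\frac{t-y}d\,h\Big(\ln\frac{1-r_t(y)}{1-r^*}\Big).
\end{equation}

\begin{prop}\label{PropEntropy}
For $t$ large enough, $\int_{vt}^{t-1}J_t(y)\dx y\leq C\ln t$.
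\end{prop}
\begin{proof}
Fix $t$, set $n=t/(d-p)$, and define
\[
\mathcal A(y)=H\Big(\frac yg,nA_t(y)\Big),\quad\mathcal B(y)=H\Big(\frac{t-y}d,nB_t(y)\Big),\quad\mathcal Z(y)=H\Big(\frac{y+g(t+1)}{dg},nZ_t(y)\Big).
\]
Since $y/g+(t-y)/d=(y+gt)/(dg)$, identity (\ref{eqChain}) gives
\begin{equation}\label{eqCons}
J_t(y)=\mathcal A(y)+\mathcal B(y)-\mathcal Z(y-g),\qquad J_{t+1}(y)=\mathcal A(y)+\mathcal B(y-1)-\mathcal Z(y).
\end{equation}
With $\mathcal F=\int_{-1}^0\mathcal B+\int_{-g}^0\mathcal Z$ it follows that
\begin{equation}\label{eqBalance}
\int_0^tJ_{t+1}-\int_0^{t-1}J_t=\mathcal F+\int_{t-1}^t\big[\mathcal A(y)-\mathcal Z(y-g)\big]\dx y-\int_{t-g}^t\mathcal Z .
\end{equation}

For $y\in(t-1,t]$ we have $B_t(y)=0$, so that $Z_t(y-g)=A_t(y)\leq Z_t(y)$. Iterating, $A_t(y)\leq Z_t(y')$, where $y'$ is the point of $y+g\Z$ in $(t-g,t]$. Each $y'$ arises from at most $1+1/g$ values of $y$. Let $x(y')$ be the logarithm of the ratio of the second to the first argument of $\mathcal Z(y')$. The first arguments of $\mathcal A(y)$, $\mathcal Z(y-g)$ and $\mathcal Z(y')$ are all $t/g+\Or(1)$, and that of $\mathcal Z(y-g)$ exceeds that of $\mathcal A(y)$ by $(t-y)/d\in[0,1]$. As $\partial_{\hat A}H(\hat A,A)=\ln(\hat A/A)$, we get
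\[
\mathcal A(y)-\mathcal Z(y-g)\leq x(y')_++C/t,\qquad\mathcal Z(y')\geq ct\,x(y')_+^2 .
\]
Because $Cx-ctx^2\leq C/t$, the right-hand side of (\ref{eqBalance}) is at most $\mathcal F+C/t$.

Identity (\ref{eqCons}) also holds for the constant solution $\tau\equiv1$, for which $(A,B,Z)=(p,q,1)$ and $r=p$. Call its density $J^0_t$. It has the same $\mathcal F$, because $\tau_t(y)=1$ for $y\leq0$. Its functions $\mathcal A,\mathcal B,\mathcal Z$ are $\Or(1/t)$ at $y=vt+\Or(1)$, because $vt/g=np$ and $(1-v)t/d=nq$. Hence $\int_0^{v(t+1)}J^0_{t+1}-\int_0^{vt}J^0_t=\mathcal F+\Or(1/t)$. Subtracting and summing over $t$,
\[
\int_0^{t-1}J_t-\int_0^{vt}J_t^0\leq C\ln t .
\]
For $y\leq vt$, Lemma~\ref{LemPos} gives $r^*\leq p\leq r_t(y)$, and thus $J_t(y)\geq J_t^0(y)$.
\end{proof}

To recover $L$ from $r$ we use the local average
\[
\bar L_t(y)=\int_0^d\Big[\Big(\min\Big(\frac xg,1\Big)-\frac xd\Big)L_t(y-x)+\Big(\frac xd-\frac{(x-1)_+}g\Big)L_{t-1}(y-x)\Big]\dx x .
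\]
Both weights are nonnegative and have mass $1/2$. Differentiating twice and using (\ref{eqr}) and (\ref{eqMono}), we find
\begin{equation}\label{eqBar}
\bar L_t''=\frac1d\ln\frac{1-r_t}q-\frac1g\ln\frac{r_t}p,\qquad\bar L_t(y+d)\leq L_t(y)\leq\bar L_t(y-1),
\end{equation}
as long as the arguments of $\bar L_t$ are at most $t-1$.

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
We may take $t$ large. From (\ref{eqPhi}),
\begin{equation}\label{eqPhi2}
\Phi''(y/t)=\frac1g\ln\frac{r^*}p-\frac1d\ln\frac{1-r^*}q,\qquad\Phi(v+x)=\frac{x^3}{3\kappa^3}+\Or(x^4).
\end{equation}
Let $U(y)=\bar L_t(y)+t^2\Phi(y/t)$ on $[vt,t-1]$. By Proposition~\ref{PropCentral}, $U(vt)=\Or(1)$ and $U'(vt)=\Or(t^{-1/3})$. Since $|x|\leq C(h(x)^{1/2}+h(x))$,
\begin{equation}\label{eqU}
|U''(y)|\leq C\Big(\frac{J_t(y)}{t-y}\Big)^{1/2}+C\frac{J_t(y)}{t-y}.
\end{equation}
For $vt\leq x\leq y$ we have $(y-x)/(t-x)\leq C(y-vt)/t$. Integrate (\ref{eqU}) twice, and apply the Cauchy-Schwarz inequality and Proposition~\ref{PropEntropy}:
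\[
|U(y)|\leq C(1+\sigma)+C\Big(\frac{(y-vt)^3\ln t}t\Big)^{1/2}+C\,\frac{y-vt}t\ln t\leq C(1+\sigma)^{3/2}\sqrt{\ln t}.
\]
A bounded shift of $y$ changes $t^2\Phi(y/t)$ by at most $C+C(y-vt)^2/t\leq C(1+\sigma)^{3/2}$. So (\ref{eqCompare}) and (\ref{eqBar}) give the theorem for $vt+C\leq y\leq t-C$. Near $vt$ it follows from Proposition~\ref{PropCentral}.

Near $t$ an error $\Or(t)$ is allowed, and the upper bound follows by monotonicity. For the lower bound, require $\omega_{k,s}=1$ for $n-j<k\leq n$ and $s<t$. This has probability $p^{jt}$, is independent of $D_{n-j}(t)$, and implies $x_n(t)-x_n(0)\geq\min\{t,\,D_{n-j}(t)+gj-2C_0\}$. Take for $j$ a large constant.
\end{proof}

Integrating (\ref{eqU}) only once gives $|U'|\leq Ct^{-1/4}\sqrt{\ln t}$ for $0\leq\sigma\leq t^{1/6}$. Combine this with (\ref{eqMono}), (\ref{eqBar}), Proposition~\ref{PropCentral} and $|f'|\leq C(1+\sigma_+^2)$. For each small $\e>0$ and all large $t$, we obtain
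\begin{equation}\label{eqSlope}
|W_t(y)-W_{t'}(y')|\leq C\e^2\qquad\text{if }\ \sigma\leq2\e t^{1/6},\quad|t-t'|\leq1,\quad|y-y'|\leq d .
\end{equation}

\section{Asymptotic analysis}\label{SectAsympt}
\subsubsection*{Proof of Theorems~\ref{ThmRatio} and~\ref{ThmLog}}
The theorems rest on the following two propositions, which are proved afterwards.

\begin{prop}[One-point estimate]\label{PropOne}
For $t$ large enough and $\sigma\leq ct^{1/6}$, we have $|W_t(y)|\leq C(1+\sigma_+^2)t^{-1/3}$.
\end{prop}

By (\ref{eqCompare}), $\Pb(X_t(u)\leq s)$ lies between the two values $\tau_t(vt-\kappa st^{1/3}\pm C)$. Hence Proposition~\ref{PropOne} gives Theorem~\ref{ThmRatio}(a). Together with Theorem~\ref{ThmRate} and (\ref{eqPhi2}), it also gives
\begin{equation}\label{eqMDP}
\ln\Pb(X_t(u)\leq-s)\sim-s^3/3\qquad\text{if } s\to\infty\text{ and }s=o(t^{2/3}).
\end{equation}

\begin{prop}[Conditioning on one point]\label{PropCond}
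Fix $u,u'\in\R$ and $\e\in(0,1)$. If $s\to\infty$ and $s=o(t^{2/3})$, then
\begin{equation}\label{eqCond}
\Pb\big(X_t(u')\leq-(1-\e)s\ \big|\ X_t(u)\leq-s\big)\to1 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{ThmRatio}(b) and~\ref{ThmLog}]
In (\ref{eqCond}), $s$ may grow arbitrarily slowly. By Proposition~\ref{PropCentral}, (\ref{eqCond}) therefore also holds for $\Af$ as $s\to\infty$. In particular $P_\infty$ is everywhere positive.

For sufficiency, it is enough to consider sequences $s=s(t)$ along which $s_*$ is bounded below or tends to $-\infty$. In the first case $P_\infty(s)$ is bounded away from zero, and Proposition~\ref{PropCentral} applies. Suppose that $s_*\to-\infty$. If $s$ is $\e$-separated, then by (\ref{eqCond}) both $P_t(s)$ and $P_\infty(s)$ are asymptotic to their marginals at the lowest coordinate. Part (a) then gives $P_t(s)/P_\infty(s)\to1$ when $s_*=o(t^{1/6})$. Without separation, (\ref{eqCond}) gives, for every $\e$ and for $s_*=o(t^{2/3})$,
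\[
(1-o(1))\,\Pb\big(X_t(u_1)\leq s_*/(1-\e)\big)\leq P_t(s)\leq\max_k\Pb(X_t(u_k)\leq s_*).
\]
The same holds for $\Af$. By (\ref{eqMDP}), both logarithms are asymptotic to $-|s_*|^3/3$.

For necessity, let all coordinates but one tend to $+\infty$. The function $\Pb(X_t(u)\leq s)$ is constant on intervals of length $1/(\kappa t^{1/3})$. On such an interval near $s=-bt^{1/6}$, the function $\ln F_1(2s)$ changes by $b^2/\kappa+o(1)$. So uniform convergence of the ratio forces $a_t=o(t^{1/6})$. At $s=-bt^{2/3}$, the ratio of the logarithms tends to $3\Phi(v+\kappa b)/b^3$. This differs from $1$ for arbitrarily small $b>0$, since $\Phi$ is analytic near $v$ and is not a polynomial.
\end{proof}

\subsubsection*{Proof of the one-point estimate}
We repeat the argument of Proposition~\ref{PropEntropy} with $e^{\hat L}$ as the reference and with a weight. Write $\eta=1+\ln(1+e^\sigma)$, which is comparable to $1+\sigma_+$. Define $\hat p,\hat q$ by the right-hand sides of (\ref{eqr}), and $\hat A,\hat B,\hat Z$ by (\ref{eqABZ}), with $e^{\hat L}$ in place of $\tau$. Set
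\[
R=\hat p+\hat q-1,\qquad\alpha=\frac{\kappa^3}{2dv}=\frac{qdg}{(d-p)^2}.
\]

Recall from~\cite{TW96} that $(\ln F_1)'(x)=\frac12(\mathsf q+\mathsf q'^2-x\mathsf q^2-\mathsf q^4)$, where $\mathsf q$ is the Hastings-McLeod solution of $\mathsf q''=x\mathsf q+2\mathsf q^3$. Differentiation gives
\begin{equation}\label{eqODE}
f''''+6(f'')^2+8(\sigma f')'=0 .
\end{equation}
As $x\to-\infty$, $\mathsf q(x)/\sqrt{-x/2}$ has an asymptotic expansion $1+\Or(x^{-3})$ in powers of $x^{-3}$, which may be differentiated~\cite{DZ95}. Thus, as $\sigma\to+\infty$,
\begin{equation}\label{eqfAsy}
\big(f+\sigma^3/3\big)^{(j)}=\Or(\sigma^{3/2-j}),\qquad j\geq0 .
\end{equation}
As $\sigma\to-\infty$, $f$ and all its derivatives decay faster than exponentially.

\begin{lem}\label{LemApprox}
For $|\sigma|\leq t^{1/6}$,
\begin{gather}
|R|\leq C\eta^3t^{-2}\min(1,e^{2\sigma}),\qquad|\nabla_{t,y}R|\leq C\eta^2t^{-7/3}\min(1,e^{2\sigma}),\label{eqR}\\
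\alpha\ln\frac{\hat q}q=\frac{\kappa f''(\sigma)}{2t^{2/3}}+\Or(t^{-1}),\qquad\frac{\hat Z^+}{\hat Z^-}=1+\frac{f'''(\sigma)}{2t}+\Or(t^{-4/3}).\label{eqHat}
\end{gather}
\end{lem}
\begin{proof}
In this proof $\partial_t$ is taken at fixed $y-vt$, and primes on $\hat L$ are derivatives in $y$. We have $|\partial_t^i\partial_y^j\hat L|\leq C_{ij}\eta^{3-j}t^{-i-j/3}\min(1,e^{2\sigma})$. Both $\ln(p/\hat p)$ and $\ln(q/\hat q)$ are mixed second differences of $\hat L$ centred at $(t-\frac12,y-\frac d2)$. Expanding there, only derivatives of even order occur:
\begin{align*}
\ln(p/\hat p)&=g\Big[(1-v)\hat L''+\partial_t\hat L'+\tfrac1{24}(1-v)\big(g^2+(1-v)^2\big)\hat L''''\Big]+\cdots,\\
\ln(q/\hat q)&=d\Big[-v\hat L''+\partial_t\hat L'-\tfrac1{24}v(d^2+v^2)\hat L''''\Big]+\cdots .
\end{align*}
Since $pg(1-v)=qdv$, the terms linear in $\hat L''$ cancel in $R$, and
\[
R=(d-p)\Big[-\partial_t\hat L'+\frac{\kappa^3}{24}\hat L''''+\frac{\kappa^3}4(\hat L'')^2\Big]+\cdots .
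\]
The bracket vanishes by (\ref{eqODE}). The omitted terms are Taylor remainders made of at most three derivatives of $\hat L$, of total weight at least $6$ when $\partial_y$ has weight $1$ and $\partial_t$ has weight $3$. The largest are $(\hat L'')^3$ and $\hat L''\partial_t\hat L'$. This gives the bound on $R$, and one more derivative gains a factor $C\eta^{-1}t^{-1/3}$. The first formula in (\ref{eqHat}) is read off above. Finally, $\ln(\hat Z^+/\hat Z^-)$ is the mixed third difference of $\hat L$ along $(1,0)$, $(1,1)$ and $(1,-g)$. Its leading term is $v(1-v)(g+v)\hat L'''=\frac12\kappa^3\hat L'''$.
\end{proof}

Fix $\gamma\in(0,2/3]$ and a small $\e>0$. We work at times $t\geq t_1$, with $t_1=t_1(\gamma,\e)$ large, in the window
\[
I_t=\{y:\ |\sigma|\leq(1-\ln^{-2}t)\,\e t^{\gamma/4}\}.
\]
Constants $c,C$ do not depend on $\gamma$ or $\e$, while constants $C'$ may. At the point $(t,y)$, let $a^\pm,b^\pm,z^\pm$ be the logarithms of $A^\pm/\hat A^\pm$, $B^\pm/\hat B^\pm$, $Z^\pm/\hat Z^\pm$, and put
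\[
w=\ln\frac{1-r}{\hat q},\quad w'=\ln\frac r{\hat p},\quad G=\hat p\,h(w')+\hat q\,h(w),\quad k^\pm=qb^\pm+gz^\pm,\quad K=|k^+|+|k^-| .
\]
Since $b^\pm-z^\pm=w$ and $a^\pm-z^\pm=w'$,
\begin{equation}\label{eqLinear}
z^\pm=\frac{k^\pm-qw}{d-p},\qquad b^\pm=\frac{k^\pm+gw}{d-p},\qquad a^\pm=w'+\frac{k^\pm-qw}{d-p}.
\end{equation}
All these logarithms are second differences of $W$, so they are $\Or(\e^2)$ by (\ref{eqSlope}). From $\hat pe^{w'}+\hat qe^w=1$ we get
\begin{equation}\label{eqG}
w'=-\frac qp\,w+\Or(\e|w|+|R|),\qquad c(w^2+w'^2)\leq G\leq C(w^2+R^2).
\end{equation}

The next lemma shows that $K$ controls the gradient of $w$. Let $K_*(t,y)$ be the largest average of $K(\cdot)+K(\cdot-(1,1))$ over the boxes $\{(t-i,y-jd):0\leq i<\ell,\ 0\leq j<\ell'\}$ with $\ell,\ell'\leq t^{1/3}$. We use the rescaled quantities
\[
\tilde w=t^{2/3}w,\quad\tilde G=t^{4/3}\hat Z^-G,\quad\tilde K=tK,\quad\tilde K_*=tK_*,\quad Y=\frac\alpha\kappa\tilde w_+ .
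\]
Lemma~\ref{LemPos} says that $w\leq\ln(q/\hat q)$. By (\ref{eqHat}) and (\ref{eqfAsy}), therefore,
\begin{equation}\label{eqY}
0\leq Y\leq\sigma_++C .
\end{equation}

\begin{lem}\label{LemBox}
Let $y\in I_t$, $t^{-1/3}\leq b\leq1/2$ and $\ell=\lceil bt^{1/3}\rceil$. Put
$\Sigma=W_t(y)-W_{t-\ell}(y)-W_t(y-\ell d)+W_{t-\ell}(y-\ell d)$. Then
\begin{equation}\label{eqBox}
|\tilde w|\leq C\big(b^{-2}|\Sigma|+b\tilde K_*+t^{-1/3}\big).
\end{equation}
If $\sigma$ exceeds a large constant, then also
\begin{equation}\label{eqSigma}
|\Sigma|\leq C\big(\e^2+b^{3/2}\sqrt{\ln t}\big).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eqTriples}), $b^-(t,y)=b^+(t-1,y-1)$ and $z^+(t-1,y-1)=z^-(t,y-d)$. So (\ref{eqLinear}) gives
\[
|w(t,y)-w(t,y-d)|\leq C\big(K(t,y)+K(t-1,y-1)+K(t,y-d)\big).
\]
Likewise $a^-(t,y)=a^+(t-1,y)$, so $w'-qw/(d-p)$ changes by at most $C(K(t,y)+K(t-1,y))$ in one time step. Sum this over $i<\ell$ steps and apply (\ref{eqG}) at the two ends only. For small $\e$,
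\[
|w(t-i,y)-w(t,y)|\leq C\sum_{i'\leq i}K(t-i',y)+C\e|w(t,y)|+C\eta^3t^{-2}.
\]
Hence $w(t,y)$ differs from the average of $w(t-i,y-jd)$ over $0\leq i,j<\ell$ by at most $C(\ell K_*+\e|w|+\eta^3t^{-2})$. By (\ref{eqr}) this average telescopes to $-\Sigma/\ell^2$, which proves (\ref{eqBox}).

By (\ref{eqSlope}), averaging $\Sigma$ over the base points in $[y-d,y]$ changes it by $\Or(\e^2)$. The result is $-d^{-1}\sum_{i<\ell}\int_{y-\ell d}^yw(t-i,x)\dx x$. By (\ref{eqHat}) and (\ref{eqfAsy}), $w=\ln\frac{1-r}{1-r^*}+\Or(t^{-2/3})$ for $0\leq\sigma\leq t^{1/6}$. So Proposition~\ref{PropEntropy} bounds the integral of $w^2$ over each of these intervals by $Ct^{-1}\ln t$. The Cauchy-Schwarz inequality gives (\ref{eqSigma}).
\end{proof}

Now fix a final time $T$ and a level $S\in[1,\frac12\e T^{\gamma/4}]$, and put $\delta=ST^{-\gamma}$. No constant below depends on $T$ or $S$. For $t\leq T$ define the weight
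\begin{equation}\label{eqPsi}
\psi(t,\sigma)=\frac{e^{-(t/T)^\gamma}(1+e^{-\sigma})\,e^{\eta^{-1/4}}\,\chi}{(\delta+\eta t^{-\gamma})^6},\qquad\chi=\exp\Big(-\frac1{1-\sigma/(\e t^{\gamma/4})}\Big).
\end{equation}
Let $\theta=-\partial_\sigma\ln\psi$ and $\theta_\chi=-\partial_\sigma\ln\chi$. With $\varpi=\eta t^{-\gamma}/(\delta+\eta t^{-\gamma})\leq1$,
\begin{equation}\label{eqTheta}
\theta=\frac1{1+e^\sigma}+\frac{\eta'}{4\eta^{5/4}}+6\varpi\frac{\eta'}\eta+\theta_\chi,\qquad t\,\partial_t\ln\psi=-\gamma\Big(\frac tT\Big)^\gamma+6\gamma\varpi+\frac\gamma4\sigma\theta_\chi .
\end{equation}
On $I_t$ we have $c\eta^{-5/4}\leq\theta\leq C$ and $\chi\theta^2\eta^2\leq C$. The first two $\sigma$-derivatives of each term of $\theta$ are bounded by a constant times that term. As functions of $(t,y)$, set
\[
\phi=t\psi,\qquad\phi_1=-\partial_y\phi=\frac{\theta\phi}{\kappa t^{1/3}} .
\]
It follows that, within distance $\Or(t^{1/3})$ of the window,
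\begin{equation}\label{eqSmooth}
|\nabla^j\ln\phi|+|\nabla^j\ln\phi_1|\leq Ct^{-j/3}\quad(j=1,2),\qquad|\nabla^3\phi|\leq Ct^{-2/3}\phi_1 .
\end{equation}
Within distance $\Or(t^{1/3})$ of the right end of $I_t$, $\psi$ is smaller than any power of $t$. Near the left end the same is true of $\psi W^2$ and $\psi R^2$, by Proposition~\ref{PropCentral} and (\ref{eqR}). All boundary terms from the ends of $I_t$ are therefore at most $C't^{-10}$. We omit them in the computations.

\begin{lem}\label{LemEnergy}
There are numbers $E_t\geq c\int_{I_t}\phi(t,y)G(t+1,y)\dx y$, with $E_{t_1}\leq C'$, such that for $t_1<t\leq T$,
\begin{equation}\label{eqEnergy}
E_t-E_{t-1}\leq\frac\kappa t\int_{I_t}\psi\Big[V\tilde G-c\,\theta\tilde K^2+C\rho\,\tilde G^{1/2}+C\rho^2\Big]\dx\sigma+C't^{-2},
\end{equation}
where $\rho=t^{-2/3}(\eta^2+\theta\eta^3)\min(1,e^{2\sigma})$ and
\begin{equation}\label{eqV}
V=1+\frac{f'''}2+t\,\partial_t\ln\psi+\theta\Big(\frac\sigma3+\frac{f''}2+\frac23Y+C\Big).
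\end{equation}
\end{lem}
\begin{proof}
Define the flux and the energy by
\begin{align*}
\mathcal F_t&=\int_{I_t}\Big\{[\phi(t,y)-\phi(t,y+1)]H(\hat B_t,B_t)(y)+[\phi(t,y)-\phi(t,y+g)]H(\hat Z_t,Z_t)(y)\Big\}\dx y,\\
E_t&=\int_{I_t}\phi(t,y)\,(\hat Z^-G)(t+1,y)\,\dx y+\tfrac12\mathcal F_t .
\end{align*}
Note that $\mathcal F_t\geq0$. Apply (\ref{eqChain}) to the $+$ triple at $(t,y)$ and to the $-$ triple at $(t+1,y)$. Subtract, multiply by $\phi(t,y)$ and integrate. The terms with $A_t$ cancel, and we obtain
\begin{equation}\label{eqE1}
E_t-E_{t-1}=\int\big[\phi(t,y)\hat Z^+-\phi(t-1,y)\hat Z^-\big]G\,\dx y-\tfrac12(\mathcal F_t+\mathcal F_{t-1})+\mathcal R_t,
\end{equation}
with $\mathcal R_t=\int\hat Z^+z^+\big[\phi(t,y-g)R(t+1,y-g)-\phi(t,y)R(t,y)\big]\dx y$. By (\ref{eqR}) and (\ref{eqLinear}),
\begin{equation}\label{eqForce}
|\mathcal R_t|\leq\frac Ct\int\psi\rho\,\big(|\tilde w|+t^{-1/3}\tilde K\big)\dx\sigma .
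\end{equation}

\emph{The flux.} After a shift of the integration variable, $\mathcal F_t$ and $\mathcal F_{t-1}$ are the integrals of $\hat Z^\pm[P^\pm h(z^\pm+w)+Q^\pm h(z^\pm)]$, where
\begin{align*}
P^+&=\hat q\,[\phi(t,y)-\phi(t,y+1)],&Q^+&=\phi(t,y-g)-\phi(t,y),\\
P^-&=\hat q\,[\phi(t-1,y-1)-\phi(t-1,y)],&Q^-&=\phi(t-1,y)-\phi(t-1,y+g).
\end{align*}
For the rest of the proof, $\phi$ and $\phi_1$ without arguments are taken at $(t-\frac12,y)$. The two lines are symmetric about this point. By (\ref{eqSmooth}), $P^\pm/(\hat q\phi_1)$ and $Q^\pm/(g\phi_1)$ are therefore each of the form $1\pm\beta+\Or(t^{-2/3})$ with $\beta=\Or(t^{-1/3})$. For $\pi=P/(P+Q)$ and $\Lambda=\ln(\pi e^w+1-\pi)$ we have
\begin{align*}
Ph(z+w)+Qh(z)&=(P+Q)\big[h(z+\Lambda)+\Lambda-\pi w\big],\\
\Lambda-\pi w&=\tfrac12\pi(1-\pi)w^2\big[1+\tfrac13(1-2\pi)w+\Or(w^2)\big].
\end{align*}
Here $\pi^\pm=q/(g+q)+\Or(t^{-1/3})$, so $z^\pm+\Lambda^\pm=k^\pm/(d-p)+\Or(w^2+t^{-1/3}|w|)$ by (\ref{eqLinear}). When we average over the two signs, the terms $\pm\beta$ cancel. Also $\hat Z^+/\hat Z^-=1+\Or(1/t)$. So the integrand of $\frac12(\mathcal F_t+\mathcal F_{t-1})$ is at least
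\[
\hat Z^-\phi_1\Big\{\frac{g\hat q}{g+\hat q}\,\frac{w^2}2\Big[1+\frac{g-q}{3(g+q)}w-C(w^2+t^{-2/3})\Big]+cK^2\Big\}.
\]
On the other hand, expanding $G$ with $r=1-\hat qe^w$ gives
\[
G=\frac{\hat q}{1-\hat q}\,\frac{w^2}2\Big[1+\frac{1+q}{3p}w+\Or(w^2+t^{-2/3})\Big]+\Or(|Rw|+R^2).
\]
The quotient of the two terms proportional to $w^2$ is
\[
\frac{g(1-\hat q)}{g+\hat q}-\frac23\alpha w+\Or(w^2+t^{-2/3})=v-\alpha\ln\frac{\hat q}q-\frac23\alpha w+\Or(w^2+t^{-2/3}).
\]
If $w<0$, the term $-\frac23\alpha w$ absorbs $\Or(w^2)$, because $\e$ is small. If $w\geq0$, then $w^2\leq C/t$ by (\ref{eqY}). With (\ref{eqHat}), the integrand of $\frac12(\mathcal F_t+\mathcal F_{t-1})$ is thus at least
\begin{equation}\label{eqFlux}
\hat Z^-\phi_1\Big\{G\Big[v-\kappa t^{-2/3}\Big(\frac{f''}2+\frac23Y+C\Big)\Big]+cK^2-C|Rw|-CR^2\Big\}.
\end{equation}

\emph{The first term of (\ref{eqE1}).} At fixed $y$, $\partial_t\sigma=-v/(\kappa t^{1/3})-\sigma/(3t)$. Use (\ref{eqHat}), (\ref{eqSmooth}) and $t^{-1/3}\leq C\theta$ to get
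\[
\phi(t,y)\frac{\hat Z^+}{\hat Z^-}-\phi(t-1,y)=v\phi_1+\frac\phi t\Big[1+\frac{f'''}2+t\,\partial_t\ln\psi+\frac{\sigma\theta}3+\Or(\theta)\Big].
\]
The term $v\phi_1$ cancels against (\ref{eqFlux}). After this cancellation, moving the evaluation point back to $(t,y)$ changes $V$ by $\Or(\theta)$. The terms of (\ref{eqFlux}) containing $R$ contribute at most $C(\rho\tilde G^{1/2}+\rho^2)$ to the bracket in (\ref{eqEnergy}). In (\ref{eqForce}), $C\rho t^{-1/3}\tilde K\leq\frac c2\theta\tilde K^2+C\rho^2$. This proves (\ref{eqEnergy}). The bound on $E_{t_1}$ holds because $(\delta+\eta t^{-\gamma})^{-6}\leq t^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropOne}]
We show that, for $t$ large,
\begin{equation}\label{eqGoal}
|W_t(y)|\leq C'(1+\sigma_+^2)\,t^{-\gamma/2}\qquad\text{for }\sigma\leq\tfrac14\e t^{\gamma/4},
\end{equation}
first for one small $\gamma$ and then for $\gamma=2/3$. The second case is the proposition.

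\emph{Step 1: reduction to a pointwise bound.} By (\ref{eqSmooth}), $\phi_1$ varies by a bounded factor on the boxes defining $K_*$. These boxes extend only backwards in time. The Hardy-Littlewood maximal inequality on $\ell^2(\Z)$, applied along $(1,0)$ and then along $(0,d)$, gives
\[
\sum_{t_1<t\leq T}\frac1t\int_{I_t}\psi\theta\tilde K_*^2\dx\sigma\leq C\sum_{t_1<t\leq T}\frac1t\int_{I_t}\psi\theta\tilde K^2\dx\sigma+C'.
\]
So there is an $\e_0=\e_0(p,d)>0$ such that, after summation over $t$, a term $\e_0\theta\tilde K_*^2$ in (\ref{eqEnergy}) is absorbed by $-c\,\theta\tilde K^2$. Put $V_*=V+\gamma(t/T)^\gamma$. Suppose that, for some $\sigma_0=\sigma_0(\gamma,\e)$,
\begin{equation}\label{eqPoint}
V_*\tilde G\leq\e_0\theta\tilde K_*^2+C't^{-2/3}\Id(|\sigma|\leq\sigma_0)\qquad\text{on }I_t .
\end{equation}
We have $C\rho\tilde G^{1/2}\leq\gamma(t/T)^\gamma\tilde G+C'(T/t)^\gamma\rho^2$. Since $\chi\theta^2\eta^2\leq C$ and $\gamma\leq2/3$,
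\[
\int_{I_t}\psi\rho^2\dx\sigma\leq Ct^{-4/3}\int_0^\infty\frac{\eta^4\,\dx\eta}{(\delta+\eta t^{-\gamma})^6}\leq\frac{Ct^{3\gamma}}\delta .
\]
Summing (\ref{eqEnergy}) and using $\delta^4T^{3\gamma}=S^4T^{-\gamma}\leq1$, we get
\[
E_T\leq C'+C'\sum_{t\leq T}\Big[\frac{t^{-1-\gamma}}{(\delta+t^{-\gamma})^6}+\frac{T^\gamma t^{2\gamma-1}}\delta\Big]\leq C'\Big(\delta^{-5}+\frac{T^{3\gamma}}\delta\Big)\leq C'\delta^{-5}.
\]
For $t=T$ and $\sigma\leq S$ we have $\psi\geq c(1+e^{-\sigma})\delta^{-6}$. Hence, at time $T+1$, the integral of $(1+e^{-\sigma})\tilde G$ over $I_T\cap\{\sigma\leq S\}$ is at most $C'\delta$.

Let $\bar W$ be the local average of $W$, formed like $\bar L$. As in (\ref{eqBar}), $\bar W''=w/d-w'/g$. Integrate twice, using Proposition~\ref{PropCentral} to the left of $I_T$. By (\ref{eqG}) and the Cauchy-Schwarz inequality,
\[
|\bar W_{T+1}|\leq C'S^{3/2}\delta^{1/2}=C'S^2T^{-\gamma/2}\qquad\text{for }\sigma\leq S.
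\]
Bounded shifts of $(t,y)$ change $\hat L$ by $\Or(S^2T^{-1/3})$ there. The inequalities in (\ref{eqBar}) now give (\ref{eqGoal}), on taking $S=1+\sigma_+$.

\emph{Step 2: proof of (\ref{eqPoint}) for $\sigma\leq\sigma_0$.} For $\sigma\leq-\sigma_0$ we have $\theta\geq1/2$ and $V_*\leq C+\theta(\sigma/3+C)\leq0$, if $\sigma_0$ is large. For $|\sigma|\leq\sigma_0$, both $V_*$ and $1/\theta$ are at most $C'$. There Proposition~\ref{PropCentral} gives $|\Sigma|\leq C't^{-1/3}$. So (\ref{eqPoint}) follows from (\ref{eqG}) and (\ref{eqBox}), with $b$ a small constant.

For $\sigma\geq\sigma_0$, (\ref{eqTheta}) gives $\theta\leq C/\sigma+\theta_\chi$ and
\[
t\,\partial_t\ln\psi+\gamma(t/T)^\gamma\leq\gamma\sigma\theta-\frac\gamma5\sigma^{-1/4}-\frac{3\gamma}4\sigma\theta_\chi+\frac C\sigma .
\]
Insert this and (\ref{eqfAsy}) into (\ref{eqV}). For $\sigma_0$ large, depending on $\gamma$, we obtain
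\begin{equation}\label{eqVstar}
V_*\leq\theta\Big[\gamma\sigma-\frac23(\sigma-Y)-\sqrt\sigma\Big],\qquad\sigma\geq\sigma_0 .
\end{equation}
In the next two steps we also use that $\tilde G\leq C\tilde w^2$ when $Y\geq1$.

\emph{Step 3: $\sigma\geq\sigma_0$ and $\gamma$ small.} Let $\gamma\leq1/3$. By (\ref{eqY}) and (\ref{eqVstar}), $V_*\leq\gamma\sigma\theta\,\Id(Y>\sigma/2)$. If $\sigma\leq c(\ln t)^{2/3}$, then $|\Sigma|\leq1$ by Proposition~\ref{PropCentral}. Otherwise $\sqrt{\ln t}\leq C\sigma^{3/4}$ and we use (\ref{eqSigma}). In both cases (\ref{eqBox}), with $b=M\sigma^{-1/2}$ and $M\geq1$, yields
\[
|\tilde w|\leq CM^{-1/2}\sigma+CM\sigma^{-1/2}\tilde K_*+1.
\]
Fix $M=M(p,d)$ large. Then $Y>\sigma/2$ implies $\sigma\tilde w^2\leq C\tilde K_*^2$. Therefore $V_*\tilde G\leq C\gamma\theta\tilde K_*^2$. This proves (\ref{eqPoint}), and hence (\ref{eqGoal}), for some small $\gamma=\gamma_1$.

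\emph{Step 4: $\sigma\geq\sigma_0$ and $\gamma=2/3$.} Now (\ref{eqVstar}) gives $V_*\leq\theta Y\,\Id(Y>\sqrt\sigma)$. If $\sigma\leq t^{\gamma_1/8}$, then $|\Sigma|\leq\e^2$ by Step 3. Otherwise $\sqrt{\ln t}\leq\sigma^{1/8}$ and we use (\ref{eqSigma}). When $Y>\sqrt\sigma$, take $b=(\e/Y)^{1/2}$, which is admissible by (\ref{eqY}). Then
\[
|\tilde w|\leq C\e Y+C\e^{-1/4}Y^{1/2}+C(\e/Y)^{1/2}\tilde K_* .
\]
For $\e$ small and then $\sigma_0$ large, the first two terms add up to at most $|\tilde w|/2$. So $Y\tilde w^2\leq C\e\tilde K_*^2$, and $V_*\tilde G\leq C\e\,\theta\tilde K_*^2$. This is (\ref{eqPoint}) for small $\e$.
\end{proof}

\subsubsection*{Proof of the conditional estimate}
We use the following form of~\cite[Theorem 1.1]{BDMMZ01}. For the geometric last passage time of Lemma~\ref{LemPos}, with $i/j$ in a compact subset of $(0,\infty)$ and $j$ large,
\begin{equation}\label{eqBDMMZ}
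\Pb\Big(i+\mathcal G(i,j)\leq\frac{(\sqrt i+\sqrt{qj})^2}p-x\Big)\leq e^{-cx^3/j},\qquad Cj^{1/3}\leq x\leq cj .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{PropCond}]
Put $n=n(u,t)$, $n'=n(u',t)$ and $\Delta=\kappa st^{1/3}$. The event $\mathcal E=\{X_t(u)\leq-s\}$ is increasing in $\omega$ and implies $D_n(t)\geq vt+\Delta-C$. By (\ref{eqMDP}), $\Pb(\mathcal E)\geq e^{-s^3}$. Two kinds of events therefore have conditional probability $1-o(1)$ given $\mathcal E$: increasing events of probability $1-o(1)$, by Harris' inequality, and events of probability $1-o(e^{-s^3})$.

Let $N=\lfloor\beta t\rfloor$, with $\beta\leq1/2$ small and fixed. Let $U(k,n)$ be $g(n-k)+\Pi_N(k,n)$ computed from the last $N$ time steps. Then
\[
D_n(t)=\min_{k\leq n}\{D_k(t-N)+U(k,n)\}.
\]
The convex function $\bar U(j)=gj+(\sqrt{pN}-\sqrt{qj})^2$ has its minimum $vN$ at $j=\nu N$, where $\nu=pq/(d-p)^2$. Its curvature there is of order $1/N$. Since $\Pb(\Pi_N(k,n)\geq i)=\Pb(i+\mathcal G(i,n-k+1)\leq N)$, (\ref{eqBDMMZ}) gives
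\begin{equation}\label{eqUup}
\Pb\big(U(k,n)\geq\bar U(n-k)+x\big)\leq e^{-cx^3/N}
\end{equation}
for $n-k=(\nu+o(1))N$ and $CN^{1/3}\leq x\leq cN$. Set $k_0=n'-\nu N$ and $\ell=M\sqrt{\Delta N}$, with $M$ a large constant, so that $t^{2/3}\ll\ell\ll N$. Let $k_\pm=\lfloor k_0\pm\ell\rfloor$. We consider three events.

(i) \emph{$U(k_\pm,n)\leq\bar U(n-k_\pm)+\e\Delta/3$.} By (\ref{eqUup}), this fails with probability at most $2e^{-c\e^3s^3/\beta}$, which is $o(e^{-s^3})$ for small $\beta$.

(ii) \emph{For all $k\leq n'$, $U(k,n')+\e\Delta/3$ is at least the value at $n'-k$ of the two tangents to $\bar U$ at $n'-k_\pm$.} Each half of this event says that the variable (\ref{eqD}) at time $N$, with $g$ replaced by $g-\bar U'(n'-k_\pm)=g+o(1)$, is at least its own value of $vN$ minus $\e\Delta/3$. The event is increasing, and it has probability $1-o(1)$ by Proposition~\ref{PropCentral}. For $k\notin[k_-,k_+]$ it implies $U(k,n')\geq vN+2c_1|k-k_0|\ell/N-\Delta$, with $c_1=c_1(p,d)>0$.

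(iii) \emph{$D_k(t-N)\geq v(t-N)-c_1|k-k_0|\ell/N$ for all $k\notin[k_-,k_+]$.} This event is increasing too. To estimate it we use the step-back argument of~\cite{BSS14}. Let $I$ be an interval of length $t^{2/3}$ and $n''=\lfloor\min I+\nu t\rfloor$. Choose $k\in I$ minimizing $D_k(t-N)$ and continue to $n''$ in $t$ further, independent, time steps. By (\ref{eqUup}), $D_{n''}(2t-N)\leq D_k(t-N)+vt+Ct^{1/3}$ with conditional probability at least $1/2$. Proposition~\ref{PropCentral} then gives
\[
\Pb\Big(\min_{k\in I}D_k(t-N)\leq v(t-N)-xt^{1/3}\Big)\leq Ce^{-cx}.
\]
For the $i$th interval outside $[k_-,k_+]$ we apply this with $x\geq c(s+i\sqrt s)$. Hence (iii) has probability $1-o(1)$.

Assume $\mathcal E$ and (i)--(iii). For $k\notin[k_-,k_+]$, (ii) and (iii) give $D_k(t-N)+U(k,n')\geq vt+\Delta$ if $M$ is large. The difference $U(k,n')-U(k,n)$ is monotone in $k$, as one sees by replacing two paths by their pointwise minimum and maximum. At $k=k_\pm$, by (i) and (ii), it is at least $-2\e\Delta/3-Ct^{2/3}\ell/N=-2\e\Delta/3-o(\Delta)$. So for $k\in[k_-,k_+]$,
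\[
D_k(t-N)+U(k,n')\geq D_n(t)-2\e\Delta/3-o(\Delta).
\]
Thus $D_{n'}(t)\geq vt+(1-2\e/3-o(1))\Delta$, and (\ref{eqCond}) follows from (\ref{eqCompare}).
\end{proof}

\appendix
\section{The kernel in the central region}\label{AppKernel}
We start from the formula of Matetski and Remenik~\cite[Theorem 1.2 and Section 2.1]{MR23}, which extends that of~\cite{MQR21}. Put $\vartheta=g/d$; in~\cite{MR23} this parameter enters only through a conjugation. Let $\mathsf B_k$ be the random walk with transition matrix $\mathsf Q(z,z')=(1-\vartheta)\vartheta^{z-z'-1}\Id(z>z')$. Its steps have mean $-d$ and variance $dg$. Write $w=\vartheta e^\lambda$ and
\[
M(\lambda)=\frac{e^{-g\lambda}}{d-ge^\lambda},\qquad e_\lambda(k,z)=e^{\lambda(z+dk)}M(\lambda)^k .
\]
For integers $k,z$, the function $e_\lambda(k,z)$ is rational in $w$. With loops $\Gamma_0$, $\Gamma_1$ around $w=0$, $w=1$ only, define
\[
\mathsf S(k,z)=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,\frac{\varphi(w)^te_\lambda(k,z)}{e_\lambda(n_1+1,x_1)},\qquad\bar{\mathsf S}(k,z)=-\oint_{\Gamma_1}\frac{\dx w}{2\pi\I w}\,\frac{e_\lambda(n_2+1,x_2)}{\varphi(w)^te_\lambda(k,z)} .
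\]
Keep only the particles $k\geq k_0$. For $k_0$ negative enough this does not affect the observed particles up to time $t$. Let $\varsigma=\min\{k\geq k_0:\mathsf B_k>x_k(0)\}$. The cited formula says that $\Pb(\bigcap_i\{x_{n_i}(t)>a_i\})$ is the Fredholm determinant, on $\bigcup_i\{n_i\}\times\{x\leq a_i\}$, of the kernel $-\mathsf Q^{n_2-n_1}(x_1,x_2)\Id(n_1<n_2)+\mathsf K_0$, where
\begin{equation}\label{eqK0}
\mathsf K_0(n_1,x_1;n_2,x_2)=\sum_z\mathsf S(k_0,z)\,\E_{\mathsf B_{k_0}=z}\big[\bar{\mathsf S}(\varsigma,\mathsf B_\varsigma)\big].
\end{equation}

\begin{lem}\label{LemKernel}
Let $n_2-n_1=-\mu ut^{2/3}/d+\Or(1)$ with $u$ fixed, and let $x_i+dn_i=vt-\kappa s_it^{1/3}$. Put $\mathsf e(s)=\exp(-s_++Cs_-^{3/2})$. For $t$ large and $x_{k_0}(0)+k_0>x_1+n_1+1$,
\[
\big|\kappa t^{1/3}\mathsf K_0-\mathsf K_1(u,s_1+s_2)\big|\leq Ct^{-1/3}\mathsf e(s_1)\mathsf e(s_2).
\]
\end{lem}
\begin{proof}
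\emph{Contours.} Let $\Theta(\lambda)=\ln(\varphi(w)/\varphi(\vartheta))-v\lambda-\nu\ln M(\lambda)$, with $\nu=pq/(d-p)^2$. Near $0$,
\[
\ln M=\tfrac12dg\lambda^2+\Or(\lambda^3),\qquad\Theta=-\tfrac16\kappa^3\lambda^3+\Or(\lambda^4).
\]
Now $1/|M|$ is proportional to $|w|^g|1-w|$, whose only critical point is $\vartheta$. For small $h>0$, the set $\{\ln|M|=h\}$ thus consists of a loop $\Gamma^-_h\subset\{|w|<\vartheta\}$ around $0$ and a loop $\Gamma_h^+\subset\{|1-w|<1-\vartheta\}$ around $1$. We claim that
\begin{equation}\label{eqDescent}
\pm\Re\lambda\geq c\sqrt h,\qquad\mp\Re\Theta\leq Ch^{3/2}-c|\lambda|^3\qquad\text{on }\Gamma_h^\pm .
\end{equation}
For small $\lambda$ this follows from the expansions. For other $\lambda$, by continuity, it is enough to check the strict sign at $h=0$. There, with $x=|w|^2$,
\[
|\varphi(w)|^2|w|^{-2v}=\big(q+px-pq|1-w|^2\big)x^{-v}=qx^{-v}+px^{1-v}-\mathrm{const}\cdot x^{-g-v}.
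\]
The derivative of this function has a double zero at $x=\vartheta^2$, because $\Theta=\Or(\lambda^3)$. By Descartes' rule it has no other positive zero. So the function is strictly increasing, and (\ref{eqDescent}) follows. Fix $h=Ct^{-2/3}$ so that $\zeta=\kappa t^{1/3}\lambda$ satisfies $|\Re\zeta|\geq2$ on $\Gamma^\pm_{jh}$ for $j=1,2,3$.

\emph{The hitting measure.} Write $\mathsf K_0=\sum_{k,z}\Psi(k,z)\bar{\mathsf S}(k,z)$, where
\[
\Psi(k,z)=\sum_{z_0}\mathsf S(k_0,z_0)\,\Pb_{\mathsf B_{k_0}=z_0}(\varsigma=k,\ \mathsf B_\varsigma=z).
\]
The function $\mathsf S(k,z)$ vanishes for $z+k>x_1+n_1+1$, in particular for $k\leq k_0$ and $z>x_k(0)$. So $\Psi$ is supported on $x_k(0)<z<x_{k-1}(0)$, where $|z+dk|\leq C$. Run the walk backwards from such a point $(k,z)$, and let $k-j$, $j\geq1$, be the first time at which $\mathsf B_{k-j}>x_{k-j}(0)$. Along the backward walk $\mathsf S$ is a martingale, and therefore
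\[
\Psi(k,z)=\mathsf S(k,z)-\E\,\mathsf S(k-j,\mathsf B_{k-j}).
\]
This multiplies the integrand of $\mathsf S$ by $\E[1-e^{\lambda o}M^{-j}]$, where $o=\mathsf B_{k-j}-z-dj$. The steps are geometric, so $o\geq-C$ and $\E|o|\leq C$. The centred walk starts within bounded distance of the barrier, so $\Pb(j>l)\leq Cl^{-1/2}$. On our contours around $0$ we have $\Re\lambda\leq0$ and $|M|\geq1$. Hence
\[
\E|1-e^{\lambda o}M^{-j}|\leq C|\lambda|+\E\min\big(2,\,j|1-M^{-1}|\big)\leq C|\lambda| .
\]
Put $k_1=n_1-\nu t$. Integrating over $\Gamma_h^-$ or $\Gamma_{3h}^-$ and using (\ref{eqDescent}), we get
\begin{equation}\label{eqPsiBound}
|\Psi(k,z)|\leq C\varphi(\vartheta)^tt^{-2/3}\mathsf e(s_1)\min\big(e^{h(k-k_1)},e^{3h(k-k_1)}\big).
\end{equation}

\emph{Reflection.} Near $0$ let $\lambda^*=-\lambda+\Or(\lambda^2)$ be the second solution of $M(\lambda^*)=M(\lambda)$. For integer $d$ this is the dominant root in~\cite{BFP07}. Let $\Gamma$ be the part of $\Gamma_{2h}^+$ in a small fixed disc around $\lambda=0$. Define $\bar{\mathsf S}^*$ like $\bar{\mathsf S}$, but with contour $\Gamma$ and with $e_{\lambda^*}(k,z)$ in the denominator. On the support of $\Psi$, (\ref{eqDescent}) gives
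\[
|\bar{\mathsf S}-\bar{\mathsf S}^*|(k,z)\leq C\varphi(\vartheta)^{-t}t^{-2/3}\mathsf e(s_2)\,e^{-2h(k-k_1)}.
\]
By (\ref{eqPsiBound}), replacing $\bar{\mathsf S}$ by $\bar{\mathsf S}^*$ changes $\mathsf K_0$ by at most $Ct^{-4/3}h^{-1}\mathsf e(s_1)\mathsf e(s_2)$, which is within the allowed error.

The process $1/e_{\lambda^*}(k,\mathsf B_k)$ is a martingale. It is bounded up to time $\varsigma$, because $\Re\lambda^*<0$ and $|M|>1$. So the expectation in (\ref{eqK0}) becomes $\bar{\mathsf S}^*(k_0,z)$. The finite sum over $z$ then recombines the Laurent coefficients $\mathsf S(k_0,z)$ at the point $\lambda^*$. The result, with $\Gamma$ oriented upwards, is
\[
\int_\Gamma\frac{\dx\lambda}{2\pi\I}\exp\Big[t\Theta(\lambda^*)-t\Theta(\lambda)+(n_2-n_1)\ln M+\kappa t^{1/3}(s_1\lambda^*-s_2\lambda)+d(\lambda-\lambda^*)\Big].
\]
The exponent is $\zeta^3/3+u\zeta^2-(s_1+s_2)\zeta+\Or\big(t^{-1/3}(|\zeta|^4+|s_1||\zeta|^2)\big)$. On $\Gamma$, $t^{-1/3}|\zeta|$ is small, $\Re\zeta\geq\max(2,|\zeta|/2)$ and $\Re\zeta^3\leq C-c|\zeta|^3$. The lemma follows from $|e^x-1|\leq|x|e^{|x|}$ and (\ref{eqK1}).
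\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCentral}]
The constants in Lemma~\ref{LemKernel} are locally uniform in $d$, and depend on the configuration only through $C_0$. Apply the lemma to $x_k(0)=\lfloor\lceil y\rceil-y-dk\rfloor$, for which $\tau_t(y)=\Pb(x_0(t)\geq\lceil y\rceil)$. Regard the kernel as a step function. Then $\tau_t(y)=\det(\Id-\mathsf A-\mathsf E)$ on $L^2(-\sigma,\infty)$, where $\mathsf A(x,x')=\Ai(x+x')$ and
\[
|\mathrm{Tr}\,\mathsf E|+\|\mathsf E\|_2\leq Ct^{-1/3}\int_{-\sigma}^\infty\mathsf e(s)^2\dx s .
\]
Also $\det(\Id-\mathsf A)=F_1(-2\sigma)$. The operator $\mathsf A$ is self-adjoint, and $\mathsf A^2$ is a translate of the Airy kernel on $(-2\sigma,\infty)$. By~\cite{Bot16}, the top eigenvalue $\lambda_0<1$ of the latter satisfies $\ln(1-\lambda_0)\sim-\frac83\sigma^{3/2}$ as $\sigma\to\infty$. Hence $\|(\Id-\mathsf A)^{-1}\|$ and $\|\mathsf A\|_2$ are at most $Ce^{C\sigma_+^{3/2}}$. With $\mathsf T=\mathsf E+(\Id-\mathsf A)^{-1}\mathsf A\mathsf E$,
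\[
W_t(y)=\ln\det(\Id-\mathsf T)=-\mathrm{Tr}\,\mathsf T+\Or(\|\mathsf T\|_2^2)\qquad\text{if }\|\mathsf T\|_2\leq1/2 .
\]
This gives the bounds on $W$.

For $u_1<u_2$, the local limit theorem shows that $\kappa t^{1/3}\mathsf Q^{n_2-n_1}(x_1,x_2)$ converges to $e^{(u_2-u_1)\Delta}(s_1,s_2)$. Tilting the steps by $e^{\pm z/(\kappa t^{1/3})}$ bounds it by $Ce^{-|s_1-s_2|}$. These facts and Lemma~\ref{LemKernel} are the inputs of the dominated convergence argument for the Fredholm series in~\cite[Section 5]{BFP07}. Hence $P_t\to P_\infty$ pointwise. The convergence is uniform because $P_\infty$ has continuous marginals.
\end{proof}

\end{document}
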